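\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diag}{\operatorname{diag}}

\title[Supports of free convolutions in several variables]{Supports of free convolutions in several variables: $K$-theory and a transition at dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a commuting $d$-tuple whose distribution is a compactly supported measure $\mu$ on $\R^d$, and let $S$ be a semicircular family free from $X$. We study the support of the free convolution $X+\sqrt t\,S$, that is, the C*-algebra $B_t$ which it generates. We show that, up to a bounded change of the time scale, the $K$-theory of $B_t$ is that of the superlevel sets of $g(w)=\int|x-w|^{-2}d\mu(x)$. This gives a gap labelling theorem for all matrix polynomials in $X+\sqrt t\,S$. If $g$ is bounded, as it is for regular measures of dimension greater than two, then $K_*(B_t)\cong K^*(\mathrm{supp}\,\mu)$ for all small $t$. Thus no components merge and no holes close, however small they are. The critical dimension two is sharp.
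\end{abstract}
\maketitle

\section{Introduction}

For a probability measure $\mu$ on $\R^d$ with compact support $\Sigma$, and for $t>0$, set
\begin{equation}\label{gV}
g(w)=\int\frac{d\mu(x)}{|x-w|^2},\qquad V_t=\Sigma\cup\{w\in\R^d:g(w)\geq1/t\}.
\end{equation}
When $d=1$, Biane \cite{Bi} found a homeomorphism of $V_t$ onto the support of the free convolution of $\mu$ with the semicircular law of variance $t$. Huang \cite{Hu} described the supports in any free additive convolution semigroup by the same sets, applied to a measure from the Nevanlinna representation, and proved that the number of components decreases with time. Bounds for the number of components of general free convolutions were obtained later in \cite{BES,MS,BBH}. All of these results concern one variable.

Let now $X=(X_1,\dots,X_d)$ be a selfadjoint tuple, let $S$ be a standard semicircular family free from $X$, and put $Y^t=X+\sqrt t\,S$. The role of the support is played by the unital C*-algebra $B_t$ generated by $Y^t$. It records the spectra of all polynomials in $Y^t$, which are the limiting spectra of the corresponding random matrices \cite{Ma}. For $d=1$ it is the algebra of continuous functions on the support, and $K_0(B_t)$ counts the components. In general, the image $\Gamma_t\subset\R$ of $K_0(B_t)$ under the trace is generated by the spectral masses lying below gaps of selfadjoint matrix polynomials in $Y^t$. The problem of Biane and Huang therefore becomes that of finding $K_*(B_t)$.

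The $K$-theory of free group C*-algebras, of semicircular families and of many reduced free products is known \cite{PV,Vo1,Ge}. Free Gibbs laws with convex potentials generate projectionless algebras \cite{GS1}, and those close to the semicircular law generate the semicircular algebra \cite{GS2}. However, $B_t$ is given only as a subalgebra of a free product, and its law need not be close to the semicircular law. We know of no earlier computation of its $K$-theory beyond the cases which reduce to these results.

In this paper we prove three theorems. First, for every tuple $X$, the algebra $B_t$ has the same $K$-theory as a Banach algebra of triangular operators (Theorem \ref{T1}). This replaces Biane's homeomorphism. Second, if $X$ is a commuting tuple with distribution $\mu$, then there are homomorphisms
\[K_*(B_{24dt})\longrightarrow K^*(V_{dt})\longrightarrow K_*(B_t)\longrightarrow K^*(V_t)\]
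such that any two consecutive ones compose to the natural map (Theorem \ref{T2}). No regularity of $\mu$ is needed. Third, if $g$ is bounded, then
\[K_*(B_t)\cong K^*(\Sigma)\qquad\text{for }0<t\leq c_d/\sup g\]
(Theorem \ref{T3}). The last statement has no counterpart for $d\leq2$, where $g$ is never bounded. For a self-similar Cantor set of dimension greater than two, all of the infinitely many gaps survive a fixed amount of free noise. In dimension at most two the group $\Gamma_t$ is finitely generated for every $t>0$. For unbounded $g$ we do not determine $K_*(B_t)$ at a single time, and we do not claim that the constants are optimal.

Several of our tools are borrowed. Linearization in $K$-theory goes back to Higman \cite{Hi} and to Atiyah and Bott \cite{AB}. Proposition \ref{sub} is a form of Voiculescu's matrix-valued subordination \cite{Vo2}, proved by a Fock space factorization in the manner of Lehner \cite{Le}. Closely related invertibility criteria appear in \cite{BC,Mi} and \cite[Section 5.4]{CK}. Clifford pencils are used for almost commuting matrices in \cite{Lo}, and the similarity in Section 5 is modelled on the method of Friedrichs \cite{Fr}.

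Section 2 collects notation and two lemmas from $K$-theory. Section 3 treats arbitrary tuples. Section 4 compares $B_t$ with $V_t$, and Section 5 deals with bounded $g$ and gives examples.

\section{Preliminary}

Let $A$ be a unital C*-algebra with a faithful tracial state $\tau$, generated by selfadjoint elements $X_1,\dots,X_d$. Put
\[\cF=\bigoplus_{k\geq0}\cF_k,\qquad\cF_k=(L^2(A)\otimes\C^d)^{\otimes k}\otimes L^2(A),\qquad\Omega=1\in\cF_0 .\]
The algebra $A$ acts on the leftmost factor, and the operators $\ell_j\zeta=1\otimes e_j\otimes\zeta$ satisfy
\begin{equation}\label{toe}
\ell_i^*a\ell_j=\delta_{ij}\tau(a),\qquad a\in A.
\end{equation}
Let $S_j=\ell_j+\ell_j^*$. The vector $\Omega$ defines a faithful trace on $C^*(A,S)$, again denoted by $\tau$, for which $S$ is a standard semicircular family free from $A$ \cite{Sh}. We write $E=\mathrm{id}\otimes\tau$ on matrices over this algebra, and
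\[Y^t=X+\sqrt t\,S,\qquad T^t=X+\sqrt t\,\ell^*.\]
In the decomposition
\begin{equation}\label{self}
\cF=\cF_0\oplus(\cF\otimes\C^d\otimes\cF_0),
\end{equation}
the compressions of $a$, $\ell_j$, $\ell_j^*$ to the second summand are $a\otimes1$, $\ell_j\otimes1$, $\ell_j^*\otimes1$.

A \emph{pencil} is an expression $L(x)=a_0-\sum_{j=1}^da_jx_j$ with $a_j\in M_n(\C)$. We put $L^*(x)=a_0^*-\sum a_j^*x_j$. Sums over $j$ always run from $1$ to $d$. Let $y$ be a $d$-tuple of bounded operators. A matrix of operators is \emph{rational} in $y$ if it equals $\xi L(y)^{-1}\eta$, where $L(y)$ is invertible and $\xi,\eta$ are scalar matrices. Using block triangular pencils one sees that the $y_j$ are rational, as are sums and products of rational matrices. The inverse of an invertible rational matrix is rational by the Schur complement formula. Hence the norm closure $\cR(y)$ of the rational elements is a Banach algebra, and a matrix over $\cR(y)$ which is invertible as an operator is invertible over $\cR(y)$. We have $B_t=\cR(Y^t)$, and we define $\cA_t=\cR(T^t)$.

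For a compact metric space $Z$, let $\cK(y;Z)$ be the abelian group generated by the continuous families $(L_z)_{z\in Z}$ of pencils invertible at $y$, subject to homotopy and to the relations $[L\oplus L']=[L]+[L']$ and $[1]=0$.

\begin{lem}\label{lin}
The map $[L]\mapsto[L(y)]$ is an isomorphism of $\cK(y;Z)$ onto $K_1(C(Z,\cR(y)))$.
\end{lem}

\begin{proof}
By a partition of unity, a continuous function $U$ from a compact space to $M_n(\cR(y))$ is a uniform limit of functions $\xi K(y)^{-1}\eta$, in which the pencil $K$ and the matrix $\eta$ are constant and $\xi$ is continuous. If $U$ vanishes on a closed set, we may take $\xi$ to vanish there. For any pencil $P$, the pencil
\begin{equation}\label{bord}
\begin{pmatrix}K&\eta\\-\xi&P\end{pmatrix}
\end{equation}
is invertible at $y$ exactly when $P(y)+\xi K(y)^{-1}\eta$ is, and their $K_1$-classes then differ by $[K(y)]$. Taking $P=0$ proves surjectivity.

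Suppose that $[L(y)]=[L'(y)]$. After adding identity blocks, there is a homotopy $U_u$, $0\leq u\leq1$, of invertible elements from $L(y)$ to $L'(y)$. Put $P=(1-u)L+uL'$ and approximate $U_u-P(y)$ as above, with $\xi=0$ at $u=0,1$. Then \eqref{bord} is a homotopy of pencils invertible at $y$. Its endpoints are triangular, hence homotopic to $K\oplus L$ and $K\oplus L'$. Thus $[L]=[L']$.
\end{proof}

Recall that for a unital Banach algebra $B$ we have $K_1(C(\mathbb T,B))=K_1(B)\oplus K_0(B)$, where $K_0(B)$ is the kernel of evaluation at a point \cite{Bl}. All maps constructed below are natural in $Z$, so they give maps on both $K_0$ and $K_1$.

Fix an even integer $d'\geq d$, regard $\R^d$ as a subspace of $\R^{d'}$, and let $\mathbb S=\R^{d'}\cup\{\infty\}$. Let $c(v)=\sum_{i=1}^{d'}v_ic_i$ be Clifford multiplication between the two half-spinor spaces, so that $c(v)^*c(v)=c(v)c(v)^*=|v|^2$. Put
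\[J(w)=\begin{pmatrix}1&-c(w)^*\\c(w)&1\end{pmatrix},\qquad p(w)=J(w)\diag(0,1)J(w)^{-1}.\]
The projection $p$ extends to $\mathbb S$ with $p(\infty)=\diag(1,0)$, and $b=[p(\infty)]-[p]$ generates the reduced $K$-theory of $\mathbb S$ \cite{ABS}. By Bott periodicity, multiplication by $b$ maps $K_1(B)$ bijectively onto the classes in $K_1(C(\mathbb S,B))$ which vanish at $\infty$.

\begin{lem}\label{bott}
Let $f,f',h\in M_n(B)$, where $f$ is invertible and $h$ lies in the identity component of the invertible group. Suppose that
\[M(w)=\begin{pmatrix}f\otimes1&-1\otimes c(w)^*\\h\otimes c(w)&f'\otimes1\end{pmatrix}\]
is invertible for all $w\in\R^{d'}$. Then $MJ^{-1}$ extends to $\mathbb S$ with the value $\diag(1,h)$ at $\infty$, and its class is $b\cdot[f]$.
\end{lem}

\begin{proof}
The limit at $\infty$ follows from $J(w)^{-1}=J(-w)/(1+|w|^2)$. Multiplying on the left by $\diag(1,h^{-1})$, we may assume that $h=1$. The hypothesis then says that $f'f+|w|^2$ is invertible for all $w$. This remains true along the segment from $f'$ to $f^{-1}$. For $f'=f^{-1}$ we have $M=\diag(f,1)\,J\diag(1,f^{-1})$, whence
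\[MJ^{-1}=\diag(f,1)\bigl(f^{-1}\otimes p+1\otimes(1-p)\bigr).\]
The class of this element is $b\cdot[f]$.
\end{proof}

\section{Subordination and the $K$-theory of $B_t$}

In this section $X$ is arbitrary. If $L(X)$ is invertible, write $R=L(X)^{-1}$ and define a completely positive map on $M_n(\C)$ by
\[\Phi_L(m)=\sum a_jE(RmR^*)a_j^*.\]
Let $r(L)$ be its spectral radius, and put $r(L)=\infty$ if $L(X)$ is not invertible. We call $L$ \emph{$t$-stable} if $r(L)<1/t$. For $d=1$, real $w\notin\Sigma$ and $L=w-x$, we have $r(L)=g(w)$.

The map $\Phi_L$ is the composition of $m\mapsto\sum a_jma_j^*$ and $m\mapsto E(RmR^*)$. Since $\tau$ is a trace, $\Phi_{L^*}$ is the composition of their adjoints in the same order. Therefore $r(L^*)=r(L)$. By \eqref{toe}, the operators
\[W=\sqrt t\Bigl(\sum a_j\otimes\ell_j^*\Bigr)R,\qquad W'=\sqrt t\,R\Bigl(\sum a_j\otimes\ell_j\Bigr)\]
satisfy
\begin{equation}\label{W}
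WmW^*=t\Phi_L(m),\qquad W'^*mW'=t\Phi_{L^*}(m),\qquad m\in M_n(\C).
\end{equation}
In particular, both have spectral radius $\sqrt{t\,r(L)}$.

\begin{lem}\label{tri}
A pencil $L$ is $t$-stable if and only if $L(T^t)$ is invertible.
\end{lem}

\begin{proof}
If $L(X)$ is invertible then $L(T^t)=(1-W)L(X)$, which gives one implication. Suppose that $L(T^t)$ is invertible. It is triangular with respect to \eqref{self}, with diagonal entries $L(X)$ and $L(T^t)\otimes1$. Hence $L(X)$ and $1-W$ are invertible. For $\zeta\in\C^n\otimes\Omega$, the component of $(1-W^*)^{-1}\zeta$ in $\C^n\otimes\cF_k$ is $W^{*k}\zeta$. These components tend to zero, so $t^k\Phi_L^k(1)\to0$ and $t\,r(L)<1$.
\end{proof}

It follows that $r(L)$ does not change when $L$ is multiplied on either side by an invertible scalar matrix. The analogue of the function $z+tG_\mu(z)$ is the map
\[H_t(L)=L+t\sum a_jE(R)a_j .\]

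\begin{prop}\label{sub}
For each $n$, the map $H_t$ is a homeomorphism from the set of $t$-stable pencils of size $n$ onto the set of pencils of size $n$ which are invertible at $Y^t$.
\end{prop}

\begin{proof}
By \eqref{toe},
\[H_t(L)(Y^t)=(1-W)L(X)(1-W').\]
If $L$ is $t$-stable, then $\widetilde L=H_t(L)$ is therefore invertible at $Y^t$. Since $W$ and $W'^*$ vanish on $\C^n\otimes\cF_0$, we get $E(\widetilde L(Y^t)^{-1})=E(R)$. Thus
\begin{equation}\label{inv}
L=\widetilde L-t\sum a_jE\bigl(\widetilde L(Y^t)^{-1}\bigr)a_j.
\end{equation}

Conversely, let $\widetilde L(Y^t)$ be invertible and define $L$ by \eqref{inv}. With respect to \eqref{self}, the second diagonal entry of $\widetilde L(Y^t)$ is $\widetilde L(Y^t)\otimes1$, and its Schur complement is $L(X)$. So $L(X)$ is invertible, and $R$ is the first diagonal entry of $\widetilde L(Y^t)^{-1}$. This gives $\widetilde L=H_t(L)$. For $\zeta\in\C^n\otimes\cF_0$, the component of $\widetilde L(Y^t)^{-1}\zeta$ in the second summand is
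\[\bigl(\widetilde L(Y^t)^{-1}\otimes1\bigr)\sqrt t\Bigl(\sum a_j\otimes\ell_j\Bigr)R\zeta .\]
By induction, its component in $\C^n\otimes\cF_k$ is $W'^kR\zeta$. These components tend to zero, so $t\,r(L^*)<1$ by \eqref{W}. Finally, both $H_t$ and \eqref{inv} are continuous.
\end{proof}

Write $\cK_t(Z)=\cK(T^t;Z)$ for the group generated by the families of $t$-stable pencils. Lemmas \ref{lin} and \ref{tri} and Proposition \ref{sub} now give the main theorem of this section.

\begin{thm}\label{T1}
For every tuple $X$ and every $t>0$, the correspondences $[H_t(L)(Y^t)]\leftrightarrow[L]\leftrightarrow[L(T^t)]$ are isomorphisms
\[K_1(C(Z,B_t))\cong\cK_t(Z)\cong K_1(C(Z,\cA_t)).\]
In particular, $K_*(B_t)\cong K_*(\cA_t)$.
\end{thm}

We identify these groups from now on. If $s\geq t$, an $s$-stable pencil is $t$-stable. This defines the natural maps
\[j_{s,t}:\cK_s(Z)\to\cK_t(Z),\qquad j_{s,t}:K_*(B_s)\to K_*(B_t).\]
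Likewise $L\mapsto L(X)$ defines $j_{t,0}:K_*(B_t)\to K_*(A)$.

\begin{lem}\label{dil}
For $s\geq t$, the substitution $T^s\mapsto T^t$ extends to a contractive homomorphism $\cA_s\to\cA_t$, which induces $j_{s,t}$.
\end{lem}

\begin{proof}
If $L$ is $s$-stable, then $\lambda\mapsto\xi L(X+\lambda\sqrt s\,\ell^*)^{-1}\eta$ is holomorphic near the closed unit disc. Its norm is constant for $|\lambda|=1$, as one sees by conjugating with the unitary which equals $\lambda^k$ on $\cF_k$. Apply the maximum principle at $\lambda=\sqrt{t/s}$.
\end{proof}

Let $\Gamma_t=\tau_*(K_0(B_t))$. Since projections can be approximated by polynomials, $\Gamma_t$ is generated by the numbers $(\mathrm{Tr}\otimes\tau)(1_{(-\infty,\lambda)}(P(Y^t)))$, where $P$ is a selfadjoint matrix polynomial and $\lambda$ is not in the spectrum of $P(Y^t)$.

\begin{cor}\label{mono}
We have $\tau_*=\tau_*\circ j_{t,0}$ on $K_0(B_t)$. Consequently $\Gamma_s\subset\Gamma_t$ for $s\geq t$.
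\end{cor}

\begin{proof}
For a $t$-stable family $L$, the path $H_u(L)(Y^u)$, $0\leq u\leq t$, consists of invertible matrices over $C^*(A,S)$. Hence a class and its image under $j_{t,0}$ agree in $K_0(C^*(A,S))$. The second assertion follows from $j_{t,0}j_{s,t}=j_{s,0}$.
\end{proof}

\section{The topology of the support for commuting tuples}

For the rest of the paper $A=C(\Sigma)$, the trace is integration against $\mu$, and the $X_j$ are the coordinate functions. The sets $V_t$ in \eqref{gV} are compact and increase with $t$.

\begin{lem}\label{spike}
A $t$-stable pencil is invertible at every point of $V_t$.
\end{lem}

\begin{proof}
It is invertible on $\Sigma$ by definition. Suppose that $w\notin\Sigma$ and $L(w)\zeta=0$ with $\zeta\neq0$. Then $\zeta=-R(x)\sum(x_j-w_j)a_j\zeta$ for $x\in\Sigma$. Hence $m=\sum a_j\zeta\zeta^*a_j^*$ is nonzero, and the Cauchy--Schwarz inequality gives $|x-w|^{-2}\zeta\zeta^*\leq R(x)mR(x)^*$. Integrating, we find $\Phi_L(m)\geq g(w)m$. Thus $g(w)\leq r(L)<1/t$.
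\end{proof}

Evaluation of pencils on $V_t$ therefore defines a homomorphism
\[\alpha_t:\cK_t(Z)\to K^1(Z\times V_t).\]
It commutes with multiplication by $b$, because the product of $[L]$ with the class of a projection $q$ is represented by the pencil $L\otimes q+1\otimes(1-q)$.

To go in the other direction we use the matrices
\[M(f,v,h)=\begin{pmatrix}f\otimes1&-1\otimes c(v)^*\\h\otimes c(v)&f^*\otimes1\end{pmatrix},\]
where $f,h\in M_n(\C)$, $h$ is positive definite and $v\in\R^{d'}$. With $m=\diag(1,h)\otimes1$, multiplication shows that
\begin{equation}\label{sq}
M^*m^{-1}M=\diag\bigl(f^*f+|v|^2h,\;fh^{-1}f^*+|v|^2\bigr)\otimes1 .
\end{equation}
So $M(f,v,h)$ is invertible unless $v=0$ and $f$ is singular.

\begin{lem}\label{est}
Let $f(x)=f_0-\sum f_jx_j$ be a pencil, let $w\in\R^{d'}$ and $0\leq\lambda\leq1$, and put $v=w-\lambda x$. Suppose that the pencil $M(x)=M(f(x),v,h)$ is invertible on $\Sigma$, and let
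\[P=\int(f^*f+|v|^2h)^{-1}d\mu,\qquad Q=\int(fh^{-1}f^*+|v|^2)^{-1}d\mu .\]
If the numbers $\theta,\theta'\geq0$ satisfy
\begin{equation}\label{four}
\sum f_jPf_j^*\leq\theta,\qquad\sum f_j^*Qf_j\leq\theta h,\qquad Q\leq\theta',\qquad hPh\leq\theta'h,
\end{equation}
then $r(M)\leq(\sqrt\theta+\sqrt{d\theta'})^2$.
\end{lem}

\begin{proof}
By \eqref{sq}, $E(M^{-1}mM^{*-1})$ equals $\Pi=\diag(P,Q)\otimes1$. The coefficient of $-x_j$ in $M$ is $A_j'+A_j''$, where
\[A_j'=\diag(f_j,f_j^*)\otimes1,\qquad A_j''=\lambda\begin{pmatrix}0&-1\otimes c_j^*\\h\otimes c_j&0\end{pmatrix}.\]
We have $\sum A_j'\Pi A_j'^*\leq\theta m$ and $\sum A_j''\Pi A_j''^*=d\lambda^2\diag(Q,hPh)\otimes1\leq d\theta'm$. The triangle inequality for row operators gives $\Phi_M(m)\leq(\sqrt\theta+\sqrt{d\theta'})^2m$.
\end{proof}

If the coefficients of $f$ are bounded continuous functions of $w$, then the pencil $M(f,w-\lambda x,h)J(w)^{-1}$ tends to the constant $\diag(1,h)$ as $w\to\infty$. We regard it as a family over $\mathbb S$. Fix a closed ball $\mathbb B\subset\R^d$ containing $V_{dt}$, and let $\pi:\R^{d'}\to\mathbb B$ be the nearest point projection. Thus $|x-\pi w|\leq|x-w|$ for $x\in\mathbb B$. We write $\sigma(f)$ for the smallest singular value of a matrix $f$, and we omit the variable $z\in Z$.

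\begin{prop}\label{beta}
There is a homomorphism $\beta_t:K^1(Z\times V_{dt})\to\cK_t(Z)$ such that
\begin{equation}\label{defb}
b\cdot\beta_t[f]=\bigl[M(\kappa f(\pi w),w-x,1)J(w)^{-1}\bigr]\in\cK_t(\mathbb S\times Z)
\end{equation}
whenever $f:Z\times\mathbb B\to M_n(\C)$ is continuous and invertible on $Z\times V_{dt}$, and $\kappa$ is sufficiently large. Moreover, $\alpha_t\beta_t$ is restriction to $Z\times V_t$.
\end{prop}

\begin{proof}
The pencil in \eqref{defb} is invertible on $\Sigma$. Lemma \ref{est} with $\theta=0$ bounds its value of $r$ by
\[d\int\frac{d\mu(x)}{\kappa^2\sigma(f(\pi w))^2+|x-w|^2}.\]
If $\pi w\notin V_{dt}$, this is at most $d\,g(\pi w)<1/t$. If $\pi w\in V_{dt}$, it is less than $1/t$ for large $\kappa$, uniformly. So the family is $t$-stable. It equals $1$ at $\infty$, and hence its class is the product of $b$ with a unique element of $\cK_t(Z)$.

Functions and homotopies on $Z\times V_{dt}$ extend to $Z\times\mathbb B$, and the extensions form a convex set. The class therefore depends only on the homotopy class of $f$ on $Z\times V_{dt}$, and it is additive. It vanishes for $f=1$, since the pencils $M(\kappa,w-\lambda x,1)$ have $r\leq d/\kappa^2$ and Lemma \ref{bott} applies at $\lambda=0$. Thus $\beta_t$ is well defined.

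Now regard the family in \eqref{defb} as a function of $x\in V_t$. Move the argument of $f$ along the segment from $\pi w$ to $x$. This preserves invertibility, because the argument is $x$ whenever $w=x$. Next replace $w-x$ by $w-\lambda x$ and decrease $\lambda$ to $0$. Lemma \ref{bott} gives $b\cdot\alpha_t\beta_t[f]=b\cdot[f|_{Z\times V_t}]$.
\end{proof}

The other composition is more delicate, since the homotopy must consist of stable pencils of arbitrary size.

\begin{prop}\label{back}
If $s\geq24dt$ and $L$ is a family of $s$-stable pencils, then $[L]=\beta_t[L|_{Z\times V_{dt}}]$ in $\cK_t(Z)$.
\end{prop}

\begin{proof}
Choose $\rho$ with $\max_zr(L_z)<\rho<1/s$. The matrices
\[m_1=(1-\Phi_L/\rho)^{-1}(1),\qquad m_2=E(Rm_1R^*)/\rho\]
are positive definite and continuous in $z$, and $\Phi_L(m_1)\leq\rho m_1$. Replacing $L$ by $m_1^{-1/2}Lm_2^{1/2}$ changes neither side of the assertion. We may therefore assume that
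\begin{equation}\label{gauge}
\sum a_ja_j^*\leq1,\qquad\int(L^*L)^{-1}d\mu=\rho .
\end{equation}
Then $\sum a_j^*a_j\leq d$ and $\|L(x)-L(y)\|\leq|x-y|$. Put $k=(1-\Phi_{L^*}/\rho)^{-1}(1)$, so that $\Phi_{L^*}(k)\leq\rho k$, and define
\[h_\varepsilon=\bigl(1+(\varepsilon k)^{-1}\bigr)^{-1}\leq1,\qquad h_\infty=1 .\]
Choose $\varepsilon_0>0$ with $\varepsilon_0k\leq1$ and $\varepsilon_0E(R^*kR)\leq\rho$ for all $z$.

We first record two scalar estimates. Fix $w$, and let $\zeta$ be a unit vector with $\|L(\pi w)\zeta\|=\sigma_w:=\sigma(L(\pi w))$. For $x\in\Sigma$,
\[\langle(L^*L)^{-1}(x)\zeta,\zeta\rangle\geq\|L(x)\zeta\|^{-2}\geq(\sigma_w+|x-w|)^{-2},\]
so \eqref{gauge} yields
\begin{equation}\label{s1}
\int\frac{d\mu(x)}{\sigma_w^2+|x-w|^2}\leq2\rho .
\end{equation}
Let $L_u(x)=L((1-u)x+u\pi w)$ for $0\leq u\leq1$. Then $\sigma_w\leq\sigma(L_u(x))+|x-w|$. Since $(a+a')^2+a'^2\leq3(a^2+a'^2)$ for real $a,a'$, we obtain
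\begin{equation}\label{s2}
\int\frac{d\mu(x)}{\sigma(L_u(x))^2+|x-w|^2}\leq6\rho .
\end{equation}

Consider the following four consecutive homotopies, each multiplied on the right by $J(w)^{-1}$:
\[\begin{array}{lll}
\text{(a)}&M(L(x),w-\lambda x,h_{\varepsilon_0}),&0\leq\lambda\leq1,\\
\text{(b)}&M(L(x),w-x,h_\varepsilon),&\varepsilon_0\leq\varepsilon\leq\infty,\\
\text{(c)}&M(L_u(x),w-x,1),&0\leq u\leq1,\\
\text{(d)}&M(\kappa L(\pi w),w-x,1),&\kappa\geq1.
\end{array}\]
All these pencils are invertible on $\Sigma$ by \eqref{sq}. We claim that they satisfy \eqref{four} with $\theta=6d\rho$ and $\theta'=6\rho$.

In (c) and (d) we have $P,Q\leq6\rho$ by \eqref{s2} and \eqref{s1}, which proves the claim there. In (a) and (b) we have $P\leq\rho$ and $h\leq1$, which gives the two inequalities involving $P$. In (a), moreover, $Q\leq\varepsilon_0E(R^*kR)\leq\rho$, and hence
\[\sum a_j^*Qa_j\leq\rho\varepsilon_0k\leq2\rho h_{\varepsilon_0}.\]
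In (b), $Q\leq6\rho$ follows from $h_\varepsilon\leq1$ and \eqref{s2}. For the remaining inequality, recall from \cite{AD} that for positive definite matrices
\[\langle(Q_1^{-1}+Q_2^{-1})^{-1}\zeta,\zeta\rangle=\min_{\zeta_1+\zeta_2=\zeta}\bigl(\langle Q_1\zeta_1,\zeta_1\rangle+\langle Q_2\zeta_2,\zeta_2\rangle\bigr).\]
The integrand of $Q$ has this form with $Q_1=(LL^*+|x-w|^2)^{-1}$ and $Q_2=\varepsilon R^*kR$. For any $\zeta=\zeta_1+\zeta_2$ it follows that
\begin{align*}
\sum\langle Qa_j\zeta,a_j\zeta\rangle&\leq6\rho\sum\|a_j\zeta_1\|^2+\varepsilon\langle\Phi_{L^*}(k)\zeta_2,\zeta_2\rangle\\
&\leq6d\rho\bigl(\|\zeta_1\|^2+\langle\varepsilon k\zeta_2,\zeta_2\rangle\bigr).
\end{align*}
The minimum of the right side is $6d\rho\langle h_\varepsilon\zeta,\zeta\rangle$, and the claim is proved.

By Lemma \ref{est}, every pencil in (a)--(d) has $r\leq24d\rho<1/t$. The initial family has class $b\cdot[L]$, by Lemma \ref{bott} applied in $C(Z,\cA_t)$ to $f=L(T^t)$ and $f'=L^*(T^t)$. For large $\kappa$ the final family is the one in \eqref{defb} with $f=L$. The assertion follows by Bott periodicity.
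\end{proof}

The two propositions combine into the main theorem of this section.

\begin{thm}\label{T2}
Let $\mu$ be any compactly supported probability measure on $\R^d$, and let $t>0$. The homomorphisms
\[\alpha_t:K_*(B_t)\to K^*(V_t),\qquad\beta_t:K^*(V_{dt})\to K_*(B_t)\]
have the following properties.
\\ $(i)$ $\alpha_t\beta_t(y)=y|_{V_t}$ for all $y\in K^*(V_{dt})$.
\\ $(ii)$ $\beta_t(\alpha_s(y)|_{V_{dt}})=j_{s,t}(y)$ for all $s\geq24dt$ and $y\in K_*(B_s)$.
\\ $(iii)$ $\tau_*(y)=\int\operatorname{rank}\alpha_t(y)\,d\mu$ for all $y\in K_0(B_t)$.
\end{thm}

\begin{proof}
Statements (i) and (ii) are Propositions \ref{beta} and \ref{back}. Statement (iii) follows from Corollary \ref{mono}, since $\alpha_t(y)|_\Sigma=j_{t,0}(y)$.
\end{proof}

For a compact set $V\supset\Sigma$, let $\Gamma(V)$ be the group generated by the numbers $\mu(U)$, where $U$ is open and closed in $V$.

\begin{cor}\label{label}
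For every $t>0$ we have $\Gamma(V_{dt})\subset\Gamma_t\subset\Gamma(V_t)$. In particular:
\\ $(i)$ If $dt\sup g<1$, then $\Gamma_t=\Gamma(\Sigma)$.
\\ $(ii)$ If $g=\infty$ on $\Sigma$, then $\Gamma_t$ is finitely generated for all $t>0$.
\\ $(iii)$ If $t\geq(\operatorname{diam}\Sigma)^2$, then $\Gamma_t=\Z$, and every selfadjoint polynomial in $Y^t$ with scalar coefficients has connected spectrum.
\end{cor}

\begin{proof}
The inclusions follow from parts (i) and (iii) of the theorem. In case (i) we have $V_{dt}=V_t=\Sigma$. In case (ii) the set $\{g>1/t\}$ is open, because $g$ is lower semicontinuous, and finitely many of its components cover $\Sigma$. In case (iii) the convex hull of $\Sigma$ lies in $V_t$. Then $\Gamma_t=\Z$, and $B_t$ has no nontrivial projections because $\tau$ is faithful.
\end{proof}

\section{Measures of dimension greater than two}

In this section $g_\infty=\sup_{\R^d}g$ is finite, and $C$ denotes constants depending only on $d$. We shall show that $j_{s,t}$ is surjective for $s=24dt$ and small $t$. For this we deform $T^t$, inside $\cA_t$, to a tuple which is similar to a much smaller perturbation of $X$.

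A \emph{kernel of degree $k$} is a bounded Borel function $F$ on $\Sigma^{k+1}$ with values in $(\C^d)^{\otimes k}$. The kernel $f_0(x_0)\cdots f_k(x_k)\,e_{j_1}\otimes\dots\otimes e_{j_k}$ stands for the operator $f_0\ell_{j_1}^*f_1\cdots\ell_{j_k}^*f_k$, and general kernels act by the corresponding integral formula. By \eqref{toe}, $FF^*$ is multiplication by the function
\begin{equation}\label{FF}
x_0\mapsto\int\|F(x_0,\dots,x_k)\|^2\,d\mu(x_1)\cdots d\mu(x_k).
\end{equation}
Products of operators correspond to concatenation of kernels, with one shared variable. For $k\geq1$ put
\begin{gather*}
|F|(x,y)^2=\int\|F(x,x_1,\dots,x_{k-1},y)\|^2\,d\mu(x_1)\cdots d\mu(x_{k-1}),\\
\|F\|_\flat=\sup_{x,y}|F|(x,y),\qquad
\|F\|_*=\sup_x\max\bigl\{\||F|(x,\cdot)\|_{L^2(\mu)},\,\||F|(\cdot,x)\|_{L^2(\mu)}\bigr\}.
\end{gather*}
For $k=0$ let $\|F\|_*$ be the supremum norm, and let $\|F\|_\flat=\infty$ unless $F=0$. For a series of kernels, the norms are summed over the degrees. We use the same definitions for kernels with coefficients in a Hilbert space. In particular, a $d$-tuple is a series with coefficients in $\C^d$.

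The operator norm is at most $\|\cdot\|_*$ by \eqref{FF}. For kernels of positive degree we have $|FG|(x,y)^2\leq\int|F|(x,x')^2|G|(x',y)^2d\mu(x')$. Hence
\begin{equation}\label{alg}
\|FG\|_*\leq\|F\|_*\|G\|_*,\qquad\|FG\|_\flat\leq\min\{\|F\|_\flat\|G\|_*,\|F\|_*\|G\|_\flat\},
\end{equation}
and this remains true when the coefficients are multiplied by a contractive bilinear map. The tuple $[X,F]$ has the kernel $(x_0-x_k)\otimes F$. Therefore every series without a term of degree zero satisfies
\begin{equation}\label{hardy}
\|F\|_*\leq\sqrt{g_\infty}\,\|[X,F]\|_\flat .
\end{equation}

\begin{lem}\label{flat}
Let $L$ be a family of $t$-stable pencils over $Z$. If $\lambda\geq0$ and $U$ is a $d$-tuple with $\lambda+\|U\|_\flat\leq\sqrt t$, then $L(X+\lambda\ell^*+U)$ is invertible. The norm of the inverse is bounded by a constant depending only on the family and on $t$.
\end{lem}

\begin{proof}
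Put $W_U=(\sum a_j\otimes U_j)R$. For $v\in\C^d$ and a matrix $P\geq0$ we have $(\sum v_ja_j)P(\sum v_ja_j)^*\leq|v|^2\sum a_jPa_j^*$. If $U$ is homogeneous and $m\geq0$, the computation behind \eqref{FF} therefore shows that $W_UmW_U^*$ is multiplication by a function of $x_0$ which is at most
\[\int|U|(x_0,y)^2\sum a_jR(y)mR(y)^*a_j^*\,d\mu(y)\leq\|U\|_\flat^2\,\Phi_L(m).\]
By \eqref{W} and the triangle inequality, for general $U$ the operator $W=W_{\lambda\ell^*+U}$ satisfies $WmW^*\leq t\Phi_L(m)$. Thus $\|W^k\|^2\leq\|t^k\Phi_L^k(1)\|$, which decays geometrically and uniformly on $Z$. Since $L(X+\lambda\ell^*+U)=(1-W)L(X)$, the lemma follows.
\end{proof}

Let $\gamma_1,\dots,\gamma_d$ be anticommuting selfadjoint unitary matrices, and put $D(v)=\sum v_j\gamma_j$. For $\delta>0$ and $w\in\R^d$, the pencils $D(x-w)\pm i\delta$ have $r\leq dg_\infty$. If $dtg_\infty<1$, then
\[F_w^\pm=\delta^d\bigl(D(T^t-w)\pm i\delta\bigr)^{-d}\]
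are matrices over $\cA_t$. Let $\nu_\delta$ be the multiple of Lebesgue measure for which $\int\delta^{2d}(\delta^2+|w|^2)^{-d}d\nu_\delta(w)=1$. We regard $F^\pm$ as series with coefficients in the $L^2(\nu_\delta)$-space of matrix functions of $w$, using the normalized trace $\operatorname{tr}$. On this space we have the contractive bilinear form
\[\langle\phi,\psi\rangle=\int\operatorname{tr}(\phi_w\psi_w)\,d\nu_\delta(w).\]
Write $F^\pm=f^\pm+q^\pm$, where $f^\pm$ is the term of degree zero. Then $\|f^\pm(x)\|=1$ and $\langle f^-(x),f^+(x)\rangle=1$ for every $x$. Put $\epsilon=\sqrt{tg_\infty}$.

\begin{lem}\label{star}
If $\epsilon$ is smaller than a constant depending on $d$, then for all $\delta>0$,
\[\|[X,q^\pm]\|_\flat\leq C\sqrt t,\qquad\|q^\pm\|_*\leq C\epsilon .\]
\end{lem}

\begin{proof}
Let $G(x)=(D(x-w)\pm i\delta)^{-1}$ and $k\geq1$. By the Neumann series, each of the $d^k$ components of the kernel of $F_w^\pm$ in degree $k$ is a sum of $\binom{d+k-1}{k}\leq d^k$ terms
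\[(-\sqrt t)^k\delta^d\,G(x_0)^{p_0}\gamma_{j_1}G(x_1)^{p_1}\cdots\gamma_{j_k}G(x_k)^{p_k},\qquad p_l\geq1,\quad\sum_lp_l=d+k .\]
We have $\|G(x_l)\|=1/\rho_l$, where $\rho_l=(\delta^2+|x_l-w|^2)^{1/2}$. Choose $i$ with $\rho_i$ minimal, and choose $i'\in\{0,k\}\setminus\{i\}$ with $\rho_{i'}=\max\{\rho_0,\rho_k\}$. Each term has norm at most $t^{k/2}(\delta/\rho_i)^d\prod_{l\neq i}\rho_l^{-1}$. Moreover, $|x_l-x_i|\leq2\rho_l$ and $|x_0-x_k|\leq2\rho_{i'}$. Hence $|x_0-x_k|^2$ times the squared norm of the kernel is at most
\[(4d^3t)^k\sum_{i,i'}(\delta/\rho_i)^{2d}\prod_{l\neq i,i'}|x_l-x_i|^{-2},\]
where the sum runs over all $2k$ possible pairs.

The factor $(\delta/\rho_i)^{2d}$ has $\nu_\delta$-integral $1$. The product runs over the edges of a tree whose vertices are $x_1,\dots,x_{k-1}$ and one of $x_0,x_k$. Integrating over $x_1,\dots,x_{k-1}$, starting from the leaves, gives at most $g_\infty^{k-1}$. Thus
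\[\|[X,q^\pm]\|_\flat\leq\sqrt t\sum_{k\geq1}\sqrt{2k}\,(4d^3)^{k/2}\epsilon^{k-1}.\]
This proves the first estimate, and the second follows from \eqref{hardy}.
\end{proof}

Define the tuple $\Delta^{t,\delta}$ by
\[\Delta_j^{t,\delta}=\int\operatorname{tr}\bigl(F_w^-[T^t_j,F_w^+]\bigr)\,d\nu_\delta(w).\]
The integral converges in norm, since $\|F_w^\pm\|=O(|w|^{-d})$. So $\Delta_j^{t,\delta}\in\cA_t$, and the homomorphism of Lemma \ref{dil} carries $\Delta^{s,\delta}$ to $\Delta^{t,\delta}$.

\begin{lem}\label{den}
There is a constant $C_1$ depending only on $d$ with the following property. If $C_1\epsilon\leq1$, $\delta>0$ and $0\leq u\leq1$, then the tuple $T^t+u\Delta^{t,\delta}$ is jointly similar to
\[X+(1-u)\sqrt t\,\ell^*+U+uN^\delta,\]
where $\|U\|_\flat\leq C_1u\epsilon\sqrt t$, and the tuple $N^\delta$ is independent of $u$ and tends to zero in norm as $\delta\to0$.
\end{lem}

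\begin{proof}
Put $N=\sqrt t\,\ell^*$, so that $\|N\|_\flat=\sqrt{dt}$. Write $O(a)$ for a tuple whose norm $\|\cdot\|_\flat$ is at most $Ca$. We have
\[[T^t,F^+]=[X,q^+]+[N,f^+]+[N,q^+].\]
By Lemma \ref{star} and \eqref{alg}, the first two terms are $O(\sqrt t)$ and the third is $O(\epsilon\sqrt t)$. Pairing with $F^-=f^-+q^-$ gives
\[\Delta^{t,\delta}=[X,\varphi]+N^\delta-N+O(\epsilon\sqrt t),\qquad\varphi=\langle f^-,q^+\rangle,\quad N^\delta=\langle f^-,Nf^+\rangle .\]
Here $\|\varphi\|_*\leq C\epsilon$ and $[X,\varphi]=O(\sqrt t)$.

The kernel of $N^\delta$ is that of $N$ multiplied by $\langle f^-(x),f^+(y)\rangle=\chi((x-y)/\delta)$. The function $\chi$ is the inner product of a fixed unit vector of $L^2$ with its translates, so $|\chi|\leq1$ and $\chi$ vanishes at infinity. A ball of radius $a$ has $\mu$-measure at most $g_\infty a^2$. Therefore $N^\delta=O(\sqrt t)$, and $\|N^\delta\|_*\to0$ as $\delta\to0$.

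Let $T'=T^t+u\Delta^{t,\delta}$ and $v=1+u\varphi$. For small $\epsilon$, the element $v$ is invertible and $\|v^{-1}-1\|_*\leq C\epsilon$. Since $T'=X+O(\sqrt t)$, it follows from \eqref{alg} that
\[vT'v^{-1}=T'+u[\varphi,T']v^{-1}=T'-u[X,\varphi]+O(u\epsilon\sqrt t).\]
Substituting the formula for $\Delta^{t,\delta}$ completes the proof.
\end{proof}

We can now prove the main theorem of this section.

\begin{thm}\label{T3}
For each $d$ there is a constant $c_d>0$ with the following property. Let $\mu$ be a probability measure on $\R^d$ with compact support $\Sigma$, and suppose that
\[g_\infty=\sup_w\int\frac{d\mu(x)}{|x-w|^2}<\infty .\]
Then for $0<t\leq c_d/g_\infty$ the map $\alpha_t$ is an isomorphism
\[K_*\bigl(C^*(1,X_1+\sqrt t\,S_1,\dots,X_d+\sqrt t\,S_d)\bigr)\cong K^*(\Sigma).\]
It carries the trace to the integral of the rank against $\mu$.
\end{thm}

\begin{proof}
Put $s=24dt$. Choose $c_d$ so small that $dsg_\infty<1$ and $C_1\sqrt{sg_\infty}\leq(24d)^{-1/2}$. Then $V_s=V_{dt}=V_t=\Sigma$, and Lemma \ref{den} applies at both times $t$ and $s$. Let $L$ be a family of $t$-stable pencils over $Z$.

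At time $t$ we have $(1-u)\sqrt t+\|U\|_\flat\leq\sqrt t$. The bound in Lemma \ref{flat} does not depend on $u$ or $\delta$, and $N^\delta\to0$. Hence, for small $\delta$, the operators $L(T^t+u\Delta^{t,\delta})$ are invertible for all $u\in[0,1]$ and all $z$. It follows that
\[[L(T^t)]=[L(T^t+\Delta^{t,\delta})]\qquad\text{in }K_1(C(Z,\cA_t)).\]
At time $s$ and with $u=1$ we have $\|U\|_\flat\leq C_1\sqrt{sg_\infty}\sqrt s\leq\sqrt t$. So the same argument shows that $L(T^s+\Delta^{s,\delta})$ is invertible for small $\delta$, although $L$ is only $t$-stable. It defines a class in $K_1(C(Z,\cA_s))$, and by Lemma \ref{dil} the image of this class under $j_{s,t}$ is $[L(T^t)]$.

Thus $j_{s,t}$ is surjective. By Theorem \ref{T2} we have $j_{s,t}=\beta_t\alpha_s$ and $\alpha_t\beta_t=\mathrm{id}$. So $\beta_t$ is bijective, and $\alpha_t$ is its inverse. The last assertion is Theorem \ref{T2}(iii).
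\end{proof}

\begin{cor}
For every nonempty compact set $\Sigma_0\subset\R^k$ there is a commuting $(k+3)$-tuple $X$ such that $K_*(B_t)\cong K^*(\Sigma_0)$ for all small $t>0$. In particular, these groups can have torsion and infinite rank.
\end{cor}

\begin{proof}
Take the product of a probability measure with support $\Sigma_0$ and Lebesgue measure on $[0,1]^3$. Its function $g$ is bounded.
\end{proof}

We end with two examples. The first shows that dimension two is critical. For $0<\lambda<1/2$, let $\mu$ be the product of three copies of the uniform measure on the central Cantor set with contraction ratio $\lambda$. For $w\in\Sigma$ and $a\leq1$, the mass $\mu(B(w,a))$ is comparable to $a^\omega$, where $\omega=\log8/\log(1/\lambda)$. Also
\[g(w)=2\int_0^\infty\mu(B(w,a))\,a^{-3}\,da .\]
If $\omega>2$, then $g$ is bounded, and for all small $t$ we have
\[K_0(B_t)\cong C(\Sigma,\Z),\qquad K_1(B_t)=0,\qquad\Gamma_t=\Z[1/2].\]
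If $\omega\leq2$, then $g=\infty$ on $\Sigma$. By Corollary \ref{label}, $\Gamma_t$ is then a finitely generated subgroup of $\Z[1/2]$, and hence is discrete for every $t>0$.

The second example concerns Huang's monotonicity theorem. In one variable the number of components is the rank of $K_0$. In several variables the groups $\Gamma_t$ still decrease, but the rank of $K_0(B_t)$ can increase. Let $\Sigma$ be the shell $\{0.9\leq|x|\leq1.1\}\subset\R^3$ with a narrow open cone about the positive $x_3$-axis removed. Let $\mu$ have support $\Sigma$ and a bounded density. We arrange that the ball of radius $1/6$ about $(0,0,1)$ has mass at least $1/2$ and contains the removed part of the unit sphere $S^2$.

Since $\Sigma$ is contractible, Theorem \ref{T3} gives $K_0(B_t)\cong\Z$ for small $t$. On the other hand, $g>4$ on the removed part of $S^2$, while $g(0)<4/3$. Hence
\[S^2\subset V_{1/4}\subset V_{3/4}\subset\R^3\setminus\{0\},\]
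so the restriction map $K^0(V_{3/4})\to K^0(S^2)$ is surjective. By Theorem \ref{T2}(i), $K_0(B_{1/4})$ maps onto $K^0(S^2)\cong\Z^2$.

\end{document}
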